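\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\title{Primitive polynomials with few nonzero terms over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every finite field of characteristic $p$ admits primitive polynomials of arbitrarily large degree $n$ with $O((\log n)^\lambda)$ nonzero terms, where $\lambda=\log_p(p(p+1)/2)<2$. Over $\F_2$ the exponent is $\log_23$; the best earlier bound known to us, even along a sequence of degrees, is Shparlinski's $n/4+o(n)$. A bound $n^{1-c}$ with $c>0$ holds on a set of degrees of positive lower density, and in characteristic two this density exceeds one half. In every sufficiently large degree there is a binary primitive polynomial with at most $0.232n$ terms. The first two results come from primitive trinomials over an extension field whose norms remain sparse.
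\end{abstract}

\section{Introduction and main results}
Let $q$ be a power of a prime $p$. The monic irreducible factors of $\Phi_{q^n-1}(x)$ over $\F_q$ are the primitive polynomials of degree $n$. They give the linear recurrences of maximal period, and a recurrence is cheap to run when its polynomial has few terms. We show that the number of terms can be polylogarithmic in the degree.

The \emph{weight} $\wt(f)$ is the number of nonzero terms of $f$. Put
\[
 W_q(n)=\min\{\wt(f):f\in\F_q[x]\text{ is primitive of degree }n\},
\]
and set
\[
 \kappa=\frac{p(p+1)}2,\qquad \lambda=\frac{\log\kappa}{\log p}.
\]
Thus $1<\lambda<2$, and $\lambda=\log_23=1.5849\ldots$ when $p=2$. Logarithms without a subscript are natural, and density means natural density.

Tables such as \cite{HM} suggest that $W_q(n)$ is bounded. Golomb \cite{Golomb} conjectured that $W_2(n)=3$ for infinitely many $n$ and, as a weaker statement, that $W_2(n)$ is bounded on some infinite set of degrees; see also \cite[Section~4.3]{MP}. Shparlinski \cite{Sh87} proved in 1987 that
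\begin{equation}\label{eq:shp}
 W_2(n)\le n/4+o(n).
\end{equation}
To our knowledge, \eqref{eq:shp} has not been improved, and no bound $o(n)$ was known for any fixed $q$ on any infinite set of degrees. Car and Mauduit \cite{CM} studied the weights of irreducible polynomials, and Zhu and Wu \cite{ZW2} showed that primitive polynomials of large prime degree attain all admissible weights near the mean.

Sparse polynomials that are only required to be irreducible are much easier to find. Zhu and Wu \cite{ZW1} determined all cyclotomic polynomials whose irreducible factors are trinomials. Each such factor is $f(x^h)$ with $\deg f\le4$; an example over $\F_2$ is
\[
 \Phi_{3^{k+1}}(x)=x^{2\cdot3^k}+x^{3^k}+1.
\]
A power substitution with $h>1$ is never primitive (Lemma~\ref{lem:power}). We substitute a binomial instead.

\begin{theorem}[Polylogarithmic weight]\label{thm:main}
There is an absolute constant $Q_0$ with the following property. Let $k\ge1$, let $t\ge10$ be even, and suppose $q^{tk}\ge Q_0$. Then there is a monic $f\in\F_q[y]$ of degree $tk$ such that
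\[
 f(x^{q^k+1}-x)
\]
is primitive over $\F_q$. This polynomial has degree $n=tk(q^k+1)$ and weight at most $\kappa(tk)^\lambda$. In particular,
\begin{equation}\label{eq:main}
 W_q(n)\le\kappa\,(10\log_qn)^\lambda\qquad\text{for infinitely many }n.
\end{equation}
\end{theorem}

\begin{theorem}[Power saving]\label{thm:density}
Fix $q$. If $n$ is sufficiently large, then
\begin{equation}\label{eq:divisor}
 W_q(n)\le\kappa\,(n/h)^\lambda
\end{equation}
for every divisor $h$ of $n$ with $\gcd(h,2p)=1$ and $h\le\sqrt n/\log n$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda/2<\nu\le1$, the degrees with $W_q(n)\le n^\nu$ have lower density at least $\log(2\nu/\lambda)>0$.
\item If $p=2$, the degrees with $W_q(n)\le n^{0.991}$ have lower density greater than $0.51$.
\end{enumerate}
\end{theorem}

The third result needs no assumption on the divisors of $n$. Put $\rho=1-1/q$ and
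\[
 H_q(\eta)=\eta\log_q(q-1)-\eta\log_q\eta-(1-\eta)\log_q(1-\eta).
\]

\begin{theorem}[Arbitrary degrees]\label{thm:all}
For every $q$ and every $0<\eta<\rho$,
\begin{equation}\label{eq:all}
 \limsup_{n\to\infty}\frac{W_q(n)}n\le
 \rho-\frac{\rho-\eta+\eta^2/(2\rho)}{2-H_q(\eta)}.
\end{equation}
The right side is smaller than $\rho/2$ when $\eta$ is small. Over $\F_2$ one has $W_2(n)\le0.232n$ for all sufficiently large $n$.
\end{theorem}

The polynomial $f(x^h-x^j)$ is the norm of a trinomial $x^h-x^j-\alpha$ over $\F_{q^m}$, where $m=\deg f$, and its weight is bounded in terms of $m$ and $p$ alone. Such compositions occur in the twisted shift registers of Matsumoto and Kurita \cite{MK}, where primitivity is tested by computer. Primitive polynomials of the form $g(x)+\alpha$ are studied in \cite{Sh90,GM,ZhouWu}. Our task is to prove primitivity when $m$ is as small as possible compared with $h$.

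Section~\ref{sec:tools} reduces this task to character sums, using Iwaniec's sieve in the manner of Shoup \cite{Shoup}. Section~\ref{sec:projective} treats $h=q^k+1$, where $m$ can be $O(\log h)$. Section~\ref{sec:symmetric} treats every $h$ prime to $2p$, with a larger $m$. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, and Section~\ref{sec:consequences} contains further consequences.

\section{Binomial substitutions and character sums}\label{sec:tools}
We refer to \cite{LN} for basic facts about finite fields. An element of a finite field $E$ is \emph{primitive} if it generates $E^*$. A nonzero element is primitive exactly when it is not an $\ell$th power for any prime $\ell\mid|E|-1$.

\subsection{Power and binomial substitutions}
\begin{lemma}\label{lem:power}
If $f\in\F_q[y]$ has degree $m\ge1$ and $h>1$, then $f(x^h)$ is not primitive.
\end{lemma}
\begin{proof}
If it were, $f$ would be irreducible, and a root $\beta$ of $f(x^h)$ would satisfy $\beta^h\in\F_{q^m}^*$. The order of $\beta$ would then be at most $h(q^m-1)<q^{mh}-1$.
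\end{proof}

\begin{lemma}[Binomial substitution]\label{lem:descent}
Let $g=x^h-x^j$ with $0<j<h$, and let $Q=q^m$. Suppose that $\beta$ is a primitive element of $\F_{Q^h}$ and that $\alpha=g(\beta)$ lies in $\F_Q$. Put
\[
 f(y)=\prod_{i=0}^{m-1}(y-\alpha^{q^i})\in\F_q[y].
\]
Then $f(g(x))$ is primitive of degree $mh$ over $\F_q$, and its weight is at most $\kappa m^\lambda$.
\end{lemma}
\begin{proof}
The polynomial $f(g(x))$ is monic of degree $mh$ and vanishes at $\beta$, which has degree $mh$ over $\F_q$. It is therefore the minimal polynomial of $\beta$.

Choose $s$ with $p^{s-1}\le m<p^s$. If $0\le i<p^s$ has base-$p$ digits $i_0,\ldots,i_{s-1}$, then Lucas's theorem gives $\wt(g^i)=(i_0+1)\cdots(i_{s-1}+1)$; see \cite{Fine}. Hence
\[
 \wt(f(g))\le\sum_{0\le i<p^s}\wt(g^i)=(1+2+\cdots+p)^s
 =\kappa\,p^{(s-1)\lambda}\le\kappa m^\lambda.\qedhere
\]
\end{proof}

\subsection{A sieve for primitive elements}
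We use Iwaniec's shifted sieve \cite{Iwaniec} in the form of \cite[Proposition~2.1]{Shoup}. Consider a list of $A$ integers and a squarefree integer $R_0$ with $\omega\ge1$ prime factors. Suppose that, for every $d\mid R_0$, the number of entries divisible by $d$ differs from $A/d$ by at most $B$. Then the number of entries prime to $R_0$ is at least
\begin{equation}\label{eq:iwaniec}
 \frac{c_1A}{(1+\log\omega)^2}-c_2\omega^2B,
\end{equation}
where $0<c_1\le1$ and $c_2>0$ are absolute constants.

\begin{lemma}\label{lem:sieve}
Let $E$ be a finite field, $L=\log_2|E|$, and $R\mid|E|-1$. Let $(\beta_\gamma)_{\gamma\in\Gamma}$ be a finite family in $E^*$, and let $B\ge0$. Suppose
\[
 \Bigl|\sum_{\gamma\in\Gamma}\chi(\beta_\gamma)\Bigr|\le B
\]
for every nontrivial character $\chi$ of $E^*$ whose order divides $R$. Then there are at least
\[
 \frac{c_1|\Gamma|}{(1+\log L)^2}-c_2L^2B
\]
indices $\gamma$ such that $\beta_\gamma$ is not an $\ell$th power for any prime $\ell\mid R$.
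\end{lemma}
\begin{proof}
We may assume $R>1$. List the logarithms of the $\beta_\gamma$ with respect to a generator of $E^*$. For $d\mid R$, the number of entries divisible by $d$ is $d^{-1}\sum_{\chi^d=1}\sum_\gamma\chi(\beta_\gamma)$. This differs from $|\Gamma|/d$ by at most $B$. Apply \eqref{eq:iwaniec} to the radical of $R$, which has at most $L$ prime factors.
\end{proof}

\subsection{Weil's bound}
For $k\ge0$, let $U_k(\F_Q)$ be the multiplicative group of the classes $1+b_1u+\cdots+b_ku^k$ in $\F_Q[u]/(u^{k+1})$.

\begin{lemma}[Weil]\label{lem:weil}
Let $M\in\F_Q[T]$ be nonconstant. Let $\Psi$ be a character of $(\F_Q[T]/M)^*$, extended by zero, and let $\Theta$ be a character of $U_k(\F_Q)$. If $\Psi$ and $\Theta$ are not both trivial, then
\[
 \Bigl|\sum_{c\in\F_Q}\Psi(T-c)\,\Theta(1-cu)\Bigr|\le(\deg M+k)\sqrt Q.
\]
\end{lemma}
Indeed, $v\mapsto\Psi(v)\Theta(u^{\deg v}v(1/u))$ is a nontrivial character on monic polynomials in the sense of Hayes \cite{Hayes}. Its $L$-function is a polynomial of degree less than $\deg M+k$, and the displayed sum is the linear coefficient. By Weil's theorem the inverse roots have absolute value at most $\sqrt Q$; see \cite{Rhin}.

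\section{Projective trinomials: polylogarithmic weight}\label{sec:projective}
In this section $r>1$ is a power of $p$ and $h=r+1$. The splitting field of the generic trinomial $x^{r+1}-x-z$ is known to be rational, with group $\mathrm{PGL}_2(\F_r)$; see \cite{Abhyankar}, including its appendix by Serre, and \cite{Bluher}. The next identity writes this parametrization in a coordinate on which an element of order $r+1$ acts by a scalar. We verify it directly.

\begin{lemma}\label{lem:identity}
Let $y$ belong to a field of characteristic $p$, with $y^{r^2}\ne y$. Put
\begin{equation}\label{eq:beta}
 b=y^{r+1},\qquad \beta=\frac{(y-1)^{r^2-r}(b-1)}{y(b^{r-1}-1)}.
\end{equation}
Then $\beta\ne0$ and
\[
 \beta^{r+1}-\beta=\frac{(b-1)^{r^2+1}}{b(b^{r-1}-1)^{r+1}}.
\]
\end{lemma}
\begin{proof}
The element $\Delta=y^{r^2}-y=y(b^{r-1}-1)$ is nonzero. Thus $y\ne1$ and $b\ne1$, so $\beta$ is defined and nonzero. Expansion gives
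\[
 (y^{r^2}-1)(y^{r+1}-1)-(y-1)(y^{r^2+r}-1)=(y^r-1)(y^{r^2}-y).
\]
In characteristic $p$ this reads
\[
 (y-1)^{r^2}(b-1)-(y-1)(b-1)^r=(y-1)^r\Delta.
\]
Dividing by the right side yields $\beta-1=(y-1)^{1-r}(b-1)^r/\Delta$. Therefore
\[
 \beta^{r+1}-\beta=\beta(\beta-1)^r=(b-1)^{r^2+1}/\Delta^{r+1},
\]
and $\Delta^{r+1}=b(b^{r-1}-1)^{r+1}$.
\end{proof}

Let $Q=r^t$ with $t$ even. Choose a generator $a$ of $\F_Q^*$ and an element $\theta$ with $\theta^h=a$. Since $h\mid Q-1$, the element $\theta^{Q-1}=a^{(Q-1)/h}$ lies in $\F_Q$ and has order $h$. Hence $\theta$ has exactly $h$ conjugates over $\F_Q$, and
\[
 E=\F_Q(\theta)=\F_{Q^h}.
\]
For $c\in\F_Q^*$, the element $y=c\theta$ lies outside $\F_Q$ and therefore outside $\F_{r^2}$. Let $\beta_c\in E^*$ be the corresponding element in \eqref{eq:beta}. Here $b=ac^h\in\F_Q$, so Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:rational}
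 \beta_c^{r+1}-\beta_c\in\F_Q\qquad(c\in\F_Q^*).
\end{equation}

\begin{lemma}\label{lem:projective-sum}
If $\chi$ is a character of $E^*$ with $\chi^2\ne1$, then
\[
 \Bigl|\sum_{c\in\F_Q^*}\chi(\beta_c)\Bigr|\le r^2\sqrt Q.
\]
If $p$ is odd, no $\beta_c$ is a square in $E$.
\end{lemma}
\begin{proof}
Put
\[
 P(T)=aT^h-1,\qquad D(T)=\sum_{i=0}^{r-2}(aT^h)^i,\qquad M=TPD.
\]
The polynomial $P$ is irreducible over $\F_Q$ and has the root $1/\theta$. The three factors of $M$ are pairwise coprime, because $P(0)=-1$, $D(0)=1$, and $D\equiv r-1=-1\pmod P$. Also $\deg M=r^2$. For $c\in\F_Q^*$ we have $P(c)D(c)=b^{r-1}-1\ne0$ and
\begin{equation}\label{eq:betac}
 \beta_c=\frac{(c\theta-1)^{r^2-r}}{c\,\theta\,D(c)}.
\end{equation}

Define a character modulo $M$ by
\[
 \Psi(v)=\chi\bigl(v(1/\theta)\bigr)^{r^2-r}\;
 \chi\bigl(v(0)\bigr)^{-1}\;
 \chi\Bigl(\prod_{D(\xi)=0}v(\xi)\Bigr)^{-1}.
\]
The product over the roots of $D$ belongs to $\F_Q$, and it is empty if $r=2$. By \eqref{eq:betac}, for $c\ne0$ the quotient $\Psi(T-c)/\chi(\beta_c)$ is a root of unity independent of $c$. Moreover $\Psi(T)=0$. Lemma~\ref{lem:weil}, with $k=0$, gives the bound unless $\Psi$ is trivial.

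Suppose that $\Psi$ is trivial. By the Chinese remainder theorem, its components modulo $P$ and modulo $T$ are both trivial. Thus $\chi^{r^2-r}=1$, and $\chi$ is trivial on $\F_Q^*$. The order of $\chi$ is prime to $p$, so it divides both $r-1$ and $(Q^h-1)/(Q-1)$. Since
\[
 (Q^h-1)/(Q-1)\equiv h\equiv2\pmod{r-1},
\]
we obtain $\chi^2=1$, contrary to the hypothesis.

Now let $p$ be odd. Then $h$ is even, so every element of $\F_Q$ is a square in $E$. As $r^2-r$ is even, \eqref{eq:betac} shows that $\theta\beta_c$ is a square. The norm of $\theta$ to $\F_Q$ is $-a$, which is a nonsquare in $\F_Q$ because $Q\equiv1\pmod4$. Hence neither $\theta$ nor $\beta_c$ is a square in $E$.
\end{proof}

\begin{proposition}[Primitive projective trinomials]\label{prop:projective}
There is an absolute constant $Q_0$ such that, if $t\ge10$ is even and $Q=r^t\ge Q_0$, then some $\beta_c$ is primitive in $E$. In particular, $x^{r+1}-x-\alpha$ is primitive over $\F_Q$ for some $\alpha\in\F_Q$.
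\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:sieve} with $\Gamma=\F_Q^*$ and with $R$ the odd part of $Q^h-1$. By Lemma~\ref{lem:projective-sum} we may take $B=r^2\sqrt Q$. Since $r\le Q^{1/10}$,
\[
 L=h\log_2Q\le2Q^{1/10}\log_2Q,\qquad L^2B\le4Q^{9/10}(\log_2Q)^2.
\]
The main term $c_1(Q-1)/(1+\log L)^2$ is at least an absolute positive multiple of $Q/(\log Q)^2$. For $Q\ge Q_0$, some $\beta_c$ is therefore not an $\ell$th power for any odd prime $\ell\mid Q^h-1$. The prime two divides $Q^h-1$ only when $p$ is odd, and then $\beta_c$ is a nonsquare by Lemma~\ref{lem:projective-sum}. Thus $\beta_c$ is primitive. The last assertion follows from \eqref{eq:rational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=q^k$ and $m=tk$, so that $Q=r^t=q^m$. Proposition~\ref{prop:projective} and \eqref{eq:rational} supply the hypothesis of Lemma~\ref{lem:descent} for $g=x^{r+1}-x$. This gives $f$ and the weight bound. For \eqref{eq:main}, take $t=10$ and any sufficiently large $k$, and use $k\le\log_qn$.
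\end{proof}

\section{Symmetric trinomials: a power saving}\label{sec:symmetric}
Let $h\ge3$ and $\gcd(h,2p)=1$. Put
\[
 g=x^h-x^j,\qquad j=\begin{cases}1,&h\not\equiv1\pmod p,\\2,&h\equiv1\pmod p.\end{cases}
\]
Then $p\nmid h(h-j)$, and $j=2$ when $p=2$. Let $K$ be an algebraic closure of $\F_p$. The polynomial $g(x)-z$ is irreducible and separable over $K(z)$. Denote its roots by $x_1,\ldots,x_h$, and let $C$ be the smooth projective curve with function field $K(x_1,\ldots,x_h)$. This curve replaces the rational parametrization of Section~\ref{sec:projective}.

\subsection{The splitting curve}
The first lemma adapts the classical argument for Morse polynomials \cite[Section~4.4]{Serre}.

\begin{lemma}\label{lem:monodromy}
The cover $z:C\to\mathbb P^1$ has Galois group $S_h$. Its ramification index is $j$ above $0$ and $h$ above $\infty$. Every different exponent is at most $h-1$.
\end{lemma}
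\begin{proof}
We claim that, for each $z_0\in K$, the polynomial $g-z_0$ has at most one multiple root, and that such a root is double.

If $j=1$, the roots $\xi$ of $g'=hx^{h-1}-1$ are simple, and the values $g(\xi)=(1/h-1)\xi$ are distinct and nonzero. If $j=2$ and $p$ is odd, the roots of $g'=x(hx^{h-2}-2)$ are simple. Their values are $g(0)=0$ and $g(\xi)=(2/h-1)\xi^2\ne0$. These are distinct, since $h-2$ is odd and so $\xi$ and $-\xi$ cannot both be nonzero roots. If $p=2$, then $g'=x^{h-1}$, and its only root is a double root of $g=x^2(x^{h-2}-1)$. This proves the claim.

At a finite branch point $z_0=g(\xi)$, the polynomial $g-z$ therefore splits over $K((z-z_0))$ into $h-2$ linear factors and one separable quadratic factor. The completion of $K(C)$ is the quadratic extension $K((x-\xi))$. Its inertia group is generated by a transposition. Its different exponent is the order of $g'$ at $\xi$, which is at most $h-1$. The point $0$ is a branch point exactly when $j=2$.

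At infinity, $K((1/x))/K((1/z))$ is totally and tamely ramified of degree $h$. It is cyclic, so it is the completion of $K(C)$, and its different exponent is $h-1$.

The subgroup generated by all inertia groups above finite points corresponds to a cover that is unramified over $\mathbb A^1$ and tame at infinity. Such a cover is trivial by the Riemann--Hurwitz formula. Thus the Galois group is transitive and generated by transpositions, so it is $S_h$.
\end{proof}

\begin{lemma}\label{lem:not-power}
If $d>1$ and the integers $e_1,\ldots,e_h$ are prime to $d$, then $x_1^{e_1}\cdots x_h^{e_h}$ is not a $d$th power in $K(C)$.
\end{lemma}
\begin{proof}
At a point above $z=0$, exactly $j$ of the $x_i$ vanish. Each has a simple zero, since $z=-x_i^j(1-x_i^{h-j})$ has order $j$. By Lemma~\ref{lem:monodromy}, every set of $j$ indices occurs at some such point.

Suppose the product is a $d$th power. If $j=1$, then $d\mid e_1$, a contradiction. If $j=2$, then $d$ divides $e_1+e_2$, $e_1+e_3$, and $e_2+e_3$. Hence $d\mid2e_1$, so $d=2$ and all $e_i$ are odd. Every $x_i$ has a simple pole at a point above infinity. The product has order $-\sum e_i$ there, and this is odd because $h$ is odd. This is again a contradiction.
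\end{proof}

\subsection{Character sums on the twisted curve}
Sums of the following kind, with the character defined on an extension field, are treated in \cite{Katz,FW}. We need a bound that is explicit in $h$. The facts used about Lang torsors and the cohomology of curves are in \cite[Sommes trigonom\'etriques, Sections~1 and~3]{Deligne}.

\begin{proposition}\label{prop:symmetric}
Let $Q$ be a power of $p$, and put
\[
 \Gamma=\{\beta\in\F_{Q^h}:\F_Q(\beta)=\F_{Q^h},\ g(\beta)\in\F_Q\},
 \qquad B=(h+2)!\sqrt Q.
\]
Then $|\Gamma|\ge Q-B$, and $|\sum_{\beta\in\Gamma}\chi(\beta)|\le B$ for every nontrivial character $\chi$ of $\F_{Q^h}^*$.
\end{proposition}
\begin{proof}
Let $\mathbb T$ be the Weil restriction of $\mathbb G_m$ from $\F_{Q^h}$ to $\F_Q$. Over $K$ it is $\mathbb G_m^h$, with coordinates $x_i$ indexed modulo $h$, and its Frobenius endomorphism is $\phi(x)_i=x_{i-1}^Q$. Its rational points are the vectors $(\beta^{Q^i})_i$ with $\beta\in\F_{Q^h}^*$. Define $V\subset\mathbb T$ by
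\[
 g(x_1)=\cdots=g(x_h)\ne0,\qquad x_i\ne x_{i'}\quad(i\ne i').
\]
Since $g\in\F_p[x]$, this subvariety is stable under $\phi$ and is defined over $\F_Q$. No root of $g$ has degree $h$ over $\F_Q$, so $V(\F_Q)$ is identified with $\Gamma$.

Over $K$, the curve $V$ parametrizes the orderings of the roots of $g-z$, where $z$ avoids $0$, $\infty$, and the critical values of $g$. It is an \'etale $S_h$-cover of this part of the line. By Lemma~\ref{lem:monodromy}, it is connected and is an open subset of $C$. At most $h+1$ values of $z$ were removed, so $s=|C\setminus V|\le(h+1)!$. If $\mathfrak g$ is the genus of $C$, the Riemann--Hurwitz formula gives $2\mathfrak g-2\le-2\,h!+(h-1)s$. Consequently
\begin{equation}\label{eq:genus}
 2\mathfrak g+s\le hs\le(h+2)!.
\end{equation}
The Hasse--Weil bound for the smooth completion of $V$ now yields
\[
 |\Gamma|\ge Q+1-2\mathfrak g\sqrt Q-s\ge Q-B.
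\]

Let $\chi$ have order $d>1$. The Lang isogeny $y\mapsto\phi(y)/y$ is an \'etale Galois cover of $\mathbb T$ with group $\F_{Q^h}^*$. Together with $\chi$, it defines a lisse sheaf $\mathcal L$ of rank one and order $d$ on $V$, with Frobenius trace $\chi(\beta)$ at $\beta\in\Gamma$. Over $K$, the equations $x_i=y_{i-1}^Q/y_i$ express all $y_i$ in terms of $y_0=y_h$ and leave the single equation
\[
 y_0^{Q^h-1}=\prod_{i=1}^hx_i^{Q^{h-i}}.
\]
Thus $\mathcal L$ is geometrically given by a faithful character of the Kummer cover obtained by extracting a $d$th root of this product. It is tame because $p\nmid d$, and it is geometrically nontrivial by Lemma~\ref{lem:not-power}.

It follows that $H_c^0(V_K,\mathcal L)=H_c^2(V_K,\mathcal L)=0$. The Euler characteristic formula for tame sheaves gives $\dim H_c^1(V_K,\mathcal L)=2\mathfrak g-2+s$. The Frobenius eigenvalues on this space have absolute value at most $\sqrt Q$. The trace formula and \eqref{eq:genus} prove the second assertion.
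\end{proof}

\subsection{Degrees with a suitable divisor}
\begin{proof}[Proof of Theorem~\ref{thm:density}]
For $h=1$, inequality \eqref{eq:divisor} follows from $W_q(n)\le n+1$. Let $3\le h\le\sqrt n/\log n$, and put $m=n/h$ and $Q=q^m$. Then
\[
 \log Q\ge\sqrt n\,\log n\,\log q,\qquad \log\bigl((h+2)!\bigr)=O(\sqrt n).
\]
Uniformly in $h$, we therefore have $B=Q^{1/2+o(1)}$ in Proposition~\ref{prop:symmetric} and $L=n\log_2q=Q^{o(1)}$ in Lemma~\ref{lem:sieve}. For large $n$, that lemma with $R=q^n-1$ gives a primitive element in $\Gamma$. Lemma~\ref{lem:descent} proves \eqref{eq:divisor}.

Let $\mathcal N$ be the set of integers $n$ with the following two properties: the largest divisor of $n$ composed of the primes $2$ and $p$ is at most $\log n$, and $n$ has no divisor in $(\sqrt n/\log n,\sqrt n]$. We show that $\mathcal N$ has density one. The first property holds for almost all $n$, because the reciprocals of the integers composed of $2$ and $p$ have a finite sum.

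For the second property we use a consequence of \cite[Theorem~1]{Ford}. There is an absolute $\delta>0$ such that, for large $y\le\sqrt X$ and $2y\le y^{1+u}\le y^2$, only $O(u^\delta X)$ integers up to $X$ have a divisor in $(y,y^{1+u}]$. Take $y=\sqrt X/(\log X)^2$ and $y^{1+u}=\sqrt X$. Then $u\to0$, and this interval contains $(\sqrt n/\log n,\sqrt n]$ whenever $X/\log X<n\le X$.

Let $n\in\mathcal N$ be large, and let $e\le\sqrt n$ divide $n$. Removing the primes $2$ and $p$ from $e$ leaves a divisor $h$ with $e/\log n\le h\le\sqrt n/\log n$. Hence
\begin{equation}\label{eq:any-divisor}
 W_q(n)\le\kappa\,(n\log n/e)^\lambda.
\end{equation}

\smallskip\noindent\emph{Part \textup{(i)}.}
Fix $1/2<\sigma<\nu/\lambda$. By Mertens's theorem, the integers $n$ having a prime factor $\ell$ in $(n^{1/2},n^\sigma]$ have density $\log(2\sigma)$. For large such $n\in\mathcal N$, take $e=n/\ell$ in \eqref{eq:any-divisor} to obtain $W_q(n)\le n^\nu$. Now let $\sigma$ tend to $\nu/\lambda$.

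\smallskip\noindent\emph{Part \textup{(ii)}.}
Again by Mertens's theorem, the integers $n$ with a prime factor above $n^{5/8}$ have density $\log(8/5)$. Those with at least three prime factors in $[n^{1/4},n^{3/8}]$, counted with multiplicity, have upper density at most $(\log(3/2))^3/6$. The remaining integers have lower density at least
\[
 1-\log(8/5)-\tfrac16(\log(3/2))^3=0.518\ldots.
\]
Let $n$ be one of them, with prime factors $\ell_1\ge\ell_2\ge\cdots$. We claim that $n$ has a divisor in $[n^{3/8},n^{5/8}]$. If $\ell_1\ge n^{3/8}$, take $\ell_1$. Otherwise $n$ has at least three prime factors, and $\ell_3<n^{1/4}$. The sequence
\[
 \ell_1,\quad\ell_1\ell_3,\quad\ell_1\ell_3\ell_4,\quad\ldots,\quad n/\ell_2
\]
starts below $n^{3/8}$, ends above $n^{5/8}$, and has successive ratios smaller than $n^{1/4}$. One of its terms lies in the interval.

Passing to the complementary divisor if necessary, we find $e\mid n$ with $n^{3/8}\le e\le\sqrt n$. Since $\frac58\log_23<0.9907$, inequality \eqref{eq:any-divisor} gives $W_q(n)\le n^{0.991}$ for all large such $n\in\mathcal N$.
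\end{proof}

\section{Arbitrary degrees}\label{sec:all}
Weil's bound allows about $n/2$ leading coefficients of a primitive polynomial to be prescribed; setting them equal to zero leads to \eqref{eq:shp}. We control more than $n/2$ coefficients by averaging over sums of two sparse vectors.

Fix $0\le k\le n$. For $\beta\in\F_{q^n}^*$, put
\[
 \langle\beta\rangle=\prod_{i=0}^{n-1}(1-\beta^{q^i}u)\in U_k(\F_q).
\]
If the characteristic polynomial of $\beta$ over $\F_q$ is $x^n+b_1x^{n-1}+\cdots+b_n$, then $\langle\beta\rangle=1+b_1u+\cdots+b_ku^k$. The following estimate is standard.

\begin{lemma}\label{lem:mixed}
Let $\chi$ and $\psi$ be characters of $\F_{q^n}^*$ and $U_k(\F_q)$, not both trivial. Then
\[
 \Bigl|\sum_{\beta\in\F_{q^n}^*}\chi(\beta)\psi(\langle\beta\rangle)\Bigr|\le(k+1)q^{n/2}.
\]
\end{lemma}
\begin{proof}
The norm $N:U_k(\F_{q^n})\to U_k(\F_q)$ is surjective, because $N(1+cu^i)\equiv1+\Tr(c)u^i\pmod{u^{i+1}}$ and the trace is surjective. Apply Lemma~\ref{lem:weil} with $Q=q^n$, $M=T$, $\Psi(v)=\chi(v(0))$, and $\Theta=\psi\circ N$.
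\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $H=H_q(\eta)$, so that $0<H<1$. Fix $0<\tau<1/(2-H)$, and put $l=\lfloor\tau n/2\rfloor$ and $k=2l$. Let $S\subset U_k(\F_q)$ consist of the elements
\[
 s=1+s_1u^{l+1}+\cdots+s_lu^{2l}
\]
in which exactly $\lfloor\eta l\rfloor$ of the $s_i$ are nonzero. Stirling's formula gives $|S|=q^{(H+o(1))l}$. Multiplying two elements of $S$ adds their coefficient vectors, since all cross terms have degree greater than $k$.

Let $\Gamma$ be the set of triples $(\beta,s,s')\in\F_{q^n}^*\times S\times S$ with $\langle\beta\rangle=ss'$. Put $\widehat S(\psi)=\sum_{s\in S}\overline{\psi(s)}$. Orthogonality gives
\[
 \sum_{(\beta,s,s')\in\Gamma}\chi(\beta)
 =q^{-k}\sum_\psi\widehat S(\psi)^2\sum_\beta\chi(\beta)\psi(\langle\beta\rangle),
 \qquad q^{-k}\sum_\psi|\widehat S(\psi)|^2=|S|.
\]
Set $A=|S|^2q^{n-k}$ and $B=(k+1)|S|q^{n/2}$. By Lemma~\ref{lem:mixed}, the first sum has absolute value at most $B$ when $\chi\ne1$. For $\chi=1$ we obtain $|\Gamma|\ge(1-q^{-n})A-B$. The ratio
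\[
 B/A=q^{-(1-\tau(2-H)+o(1))n/2}
\]
is exponentially small. By Lemma~\ref{lem:sieve}, for large $n$ at least $cA/(\log n)^2$ triples have $\beta$ primitive, where $c>0$ is independent of $n$.

Let $\Omega$ be the set of triples $(F,s,s')$, where $s,s'\in S$ and $F=x^n+b_1x^{n-1}+\cdots+b_n\in\F_q[x]$ satisfies $1+b_1u+\cdots+b_ku^k=ss'$. Then $|\Omega|=A$. A primitive polynomial has $n$ roots, so $F$ is primitive for a proportion at least
\begin{equation}\label{eq:proportion}
 \frac c{n(\log n)^2}
\end{equation}
of the triples in $\Omega$.

We compare this with the proportion for which $F$ has large weight. Put $\eta'=\lfloor\eta l\rfloor/l$. Choose all $s_i$ and $s_i'$ independently, each equal to zero with probability $1-\eta'$ and otherwise uniform in $\F_q^*$. Choose $b_{k+1},\ldots,b_n$ independently and uniformly in $\F_q$. Put $b_i=0$ and $b_{l+i}=s_i+s_i'$ for $1\le i\le l$. Each $b_{l+i}$ is nonzero with probability
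\[
 1-(1-\eta')^2-\frac{\eta'^2}{q-1}=2\eta'-\frac{\eta'^2}\rho.
\]
By Hoeffding's inequality, the bound
\begin{equation}\label{eq:typical}
 \wt(F)\le1+l(2\eta'-\eta'^2/\rho)+\rho(n-k)+n^{2/3}
\end{equation}
fails with probability at most $\exp(-2n^{1/3})$.

Conditioning on $s,s'\in S$ gives the uniform distribution on $\Omega$. This event has probability at least $(l+1)^{-2}$, since $\eta'l$ is the most likely weight of each vector. Thus \eqref{eq:typical} fails for a proportion at most $(l+1)^2\exp(-2n^{1/3})$ of $\Omega$. For large $n$ this is less than \eqref{eq:proportion}, so some primitive $F$ satisfies \eqref{eq:typical}. Hence
\[
 \limsup_{n\to\infty}W_q(n)/n\le\rho-\tau\bigl(\rho-\eta+\eta^2/(2\rho)\bigr).
\]
Letting $\tau$ tend to $1/(2-H)$ proves \eqref{eq:all}.

The right side of \eqref{eq:all} is less than $\rho/2$ whenever $\rho H_q(\eta)>2\eta$, and this holds for small $\eta$. For $q=2$ and $\eta=1/8$, we have $H=0.54356\ldots$, and the right side is $\frac12-\frac{25}{64(2-H)}=0.23179\ldots$.
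\end{proof}

\section{Consequences and examples}\label{sec:consequences}
\subsection{Prescribed and nearby degrees}
The degrees in Theorem~\ref{thm:main} come close to every large integer.

\begin{corollary}\label{cor:nearby}
Fix $q$. If $N$ is sufficiently large and $5\le J\le\sqrt N$, there is a degree $n$ with
\[
 N\le n\le N+N/J,\qquad W_q(n)=O_q\bigl((J\log N)^\lambda\bigr).
\]
\end{corollary}
\begin{proof}
Put $D_k=2k(q^k+1)$, and take the largest $k$ with $D_k\le N/J$. Then $k\le\log_qN$, and $k$ tends to infinity with $N$. Since $D_{k+1}\le2qD_k$, we also have $D_k>N/(2qJ)$. Let $n$ be the least multiple of $D_k$ that is at least $N$. Then $n\le N+N/J$, and $n=tk(q^k+1)$ with $t$ even and $2J\le t\le4qJ+2$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Take $q=2$ and $J=(\log N)^{1/4}$. Since $\frac54\log_23<2$, for every large $N$ there is a binary primitive polynomial of degree $(1+o(1))N$ with fewer than $(\log N)^2$ terms.

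For a prescribed degree such as $n=3^s$, take the largest power $h$ of three with $h\le\sqrt n/\log n$. Since $\frac12\log_23<0.7925$, inequality \eqref{eq:divisor} gives $W_2(n)\le n^{0.793}$ for all large $s$.
\end{example}

\subsection{Irreducible polynomials with coprime exponents}
By \cite{ZW1}, if all irreducible factors of a cyclotomic polynomial are trinomials with coprime positive exponents, their degree is at most four. For a single factor with coprime exponents, the degree can be doubly exponential in a power of the weight.

\begin{corollary}\label{cor:loglog}
Fix $q$. For infinitely many $N$ there is an irreducible polynomial of degree $N$ over $\F_q$ with $O_q((\log\log N)^\lambda)$ terms whose positive exponents have greatest common divisor one.
\end{corollary}
\begin{proof}
Let $\sum a_ix^i$ be a primitive polynomial of degree $n$ attaining \eqref{eq:main}. By Ore's theorem \cite[Theorem~3.63]{LN}, every irreducible factor of $\sum a_ix^{q^i-1}$ has degree equal to the order $q^n-1$ of the original polynomial. Thus $\sum a_ix^{q^i-1}$ is irreducible. It equals $G(x^{q-1})$, where
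\[
 G(x)=\sum_ia_ix^{(q^i-1)/(q-1)},
\]
so $G$ is irreducible of degree $N=(q^n-1)/(q-1)$ and has the required weight. The greatest common divisor of its positive exponents is $(q^d-1)/(q-1)$, where $d=\gcd\{i>0:a_i\ne0\}$. Lemma~\ref{lem:power} gives $d=1$.
\end{proof}

\begin{remark}[Remaining cases]
These results do not prove Golomb's conjectures. The sieve requires a family of at least a fixed power of $n$ candidates, so the degree $m$ in Lemma~\ref{lem:descent} must be at least a constant multiple of $\log n$. Nor do they give $W_q(n)=o(n)$ in all degrees. For prime $n$ there is no intermediate field, and Theorem~\ref{thm:all} is the only nontrivial bound obtained here.
\end{remark}

\end{document}
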